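\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\aEq}{\overline{\mathcal{E}}}
\newcommand{\amm}{\overline{mmse}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bQ}{\boldsymbol{Q}}

\begin{document}
\title{Coherent Channels with Arbitrary Fading: A Necessary and Sufficient Condition for the High-SNR Expansion of the Constrained Capacity and the MMSE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ramos and Rodrigues expanded the average minimum mean-squared error (MMSE) of a coherent fading channel with a finite input to all orders at high signal-to-noise ratio. They assumed that the fading has a density, that the density has an expansion at zero, and that its Mellin transform decays along vertical lines. We replace these hypotheses by a necessary and sufficient condition. For an arbitrary fading law, the average MMSE and the average mutual information have complete power--logarithm expansions for every finite input if and only if the Laplace transform of the power gain has one along the real axis, and this happens if and only if they have one for a single binary input. All coefficients are explicit. The proof rests on an exact formula for the mutual information of a finite constellation and on a continuation of the unfaded MMSE to a sector of complex signal-to-noise ratios. We show that the binary test input cannot be replaced by an arbitrary constellation, and that the criterion fails with two transmit antennas. Complete expansions nevertheless exist for a large class of non-Gaussian multiple-antenna models. For exponentially rare deep fades, where only a bound was given, we obtain the exact asymptotic behavior.
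\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{hen} a finite constellation is sent over an ergodic fading channel whose state is known only at the receiver, the largest reliable rate is the average mutual information. This constrained capacity approaches the input entropy as the signal-to-noise ratio (SNR) grows, at a speed that is set by the deep fades. Since the work of Lozano, Tulino and Verd\'u~\cite{LTV}, it has been studied together with its derivative in the SNR, which is the average minimum mean-squared error (MMSE)~\cite{GSV}.

Ramos and Rodrigues~\cite[Theorem III.1]{RR} expanded the average MMSE to all orders, in powers of the SNR and of its logarithm, for every finite input. Their theorem requires a fading density with a power--logarithm expansion at zero and a finite second moment. It also requires an associated Mellin transform to be $O(|\im z|^{-2})$ along vertical lines. It has no converse. When the density vanishes exponentially at zero, it states only that the average MMSE decays faster than every power.

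Related results for finite inputs concern particular families or orders of magnitude. Ouyang \emph{et al.} found the leading term for mixture gamma fading~\cite{OMG} and diversity orders for keyhole channels~\cite{OKH}. Rodrigues~\cite{Rod} expanded upper and lower bounds for multiple-antenna channels. For error probabilities, the leading term has been read from the density at zero~\cite{WG} and from the poles of its Mellin transform~\cite{DT}. The closest work on converses is that of Zhang and Tepedelenlio\u{g}lu~\cite{ZT}, who relate the leading term of the error probability to regular variation of the fading distribution. For the usual constellations, error probabilities are positive mixtures of exponentials of the SNR, so their averages are integrals of the Laplace transform of the power gain~\cite{SA}. No such mixture is available for the mutual information of a general constellation.

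Here we determine exactly which fading laws admit the expansion of~\cite{RR}. The contributions are the following.
\begin{itemize}
\item A necessary and sufficient condition, with explicit coefficients and with no assumption on the fading law (Theorem~\ref{thm:main}). The condition is that the Laplace transform of the power gain has an expansion. One binary input suffices to test it, whereas an arbitrary constellation does not (Theorem~\ref{thm:test}).
\item The exact asymptotic behavior for exponentially rare deep fades (Theorem~\ref{thm:flat}).
\item A proof that the criterion does not extend to two transmit antennas (Theorem~\ref{thm:mimono}), together with complete expansions for multiple-antenna channels that are polynomial in smoothly distributed parameters (Theorem~\ref{thm:mimo}).
\item An exact formula for the mutual information and for the Mellin transform of the MMSE of every finite constellation (Theorem~\ref{thm:formula}), and exponential decay of that transform along vertical lines (Theorem~\ref{thm:sector}).
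\end{itemize}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:high} states the main results, and Section~\ref{sec:gen} turns to several antennas. Section~\ref{sec:mellin} collects the properties of the unfaded channel on which these results depend. Section~\ref{sec:concl} lists what remains open. The proofs are in the appendices.

\subsection{Notation}
Logarithms are natural, $\ii$ is the imaginary unit, and $C,c$ are positive constants that may change from line to line. The Mellin transform is $M[u;z]:=\int_0^\infty t^{z-1}u(t)\,dt$. A \emph{strip} is a set $\{\sigma_1\le\re z\le\sigma_2\}$ with $\sigma_1>0$. Estimates in a strip are uniform as $|\im z|\to\infty$, with constants that may depend on the strip. In the proofs, $s$ stands for $snr$.

A function $u$ has a \emph{complete expansion}, written
\begin{equation}
u(s)\sim\sum_a\sum_n c_{an}s^{-a}(\log s)^n,\label{eq:class}
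\end{equation}
if each half-plane $\re a\le R$ contains finitely many terms and $u$ differs from the sum of those terms by $O(s^{-R})$ as $s\to\infty$. As in~\cite{RR}, the exponents may be complex. The sum may be empty. If it is not, then
\begin{equation}
u(s)=s^{-\sigma}(\log s)^n\big(T(\log s)+o(1)\big),\label{eq:lead}
\end{equation}
where $\sigma$ is the least real part of an exponent and $T$ is a nonzero trigonometric polynomial. By its mean square, $|T|$ exceeds a fixed positive constant somewhere in every interval of some fixed length. In particular, $u(s)\to0$ forces $\sigma>0$.

\section{Model and Definitions}\label{sec:model}
The channel is
\begin{equation}
y=\sqrt{snr}\,hx+n,\label{eq:channel}
\end{equation}
where $x$, $h$ and $n\sim\mathcal{CN}(0,1)$ are independent and the receiver knows $h$. A \emph{finite input} takes distinct values $x_1,\dots,x_m\in\mathbb{C}$, $m\ge2$, with positive probabilities $p_1,\dots,p_m$. It is \emph{binary} if $m=2$, and its entropy is $H(x)$. The power gain $g:=|h|^2$ has an arbitrary law on $(0,\infty)$. Excluding $g=0$ loses nothing, because an atom there only multiplies the average MMSE and the average mutual information by $\Pr\{g>0\}$. We put
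\[
L(s):=E\{e^{-sg}\},\qquad G(z):=E\{g^{-z}\}.
\]

Let $mmse(t)$ and $I(t)$ be the \emph{canonical} MMSE and mutual information, that is, those of the channel $\sqrt t\,x+n$. The equivocation $\Eq(t):=H(x)-I(t)$ satisfies $\Eq'=-mmse$~\cite{GSV}. The quantities of interest are
\[
\amm(snr):=E\{g\,mmse(snr\,g)\},\qquad \overline I(snr):=E\{I(snr\,g)\},
\]
and we write $\aEq:=H(x)-\overline I$. Since $t\,mmse(t)\le1$, they are finite and $\aEq(s)=\int_s^\infty\amm$. For real $z>0$, Tonelli's theorem gives
\begin{equation}
M[L;z]=\Gamma(z)G(z),\qquad M[\aEq;z]=M[\Eq;z]G(z),\qquad M[\amm;1+z]=M[mmse;1+z]G(z),\label{eq:factor}
\end{equation}
where $M[mmse;1+z]=zM[\Eq;z]$ is finite and positive. If $G(z_0)<\infty$ for some $z_0>0$, these identities hold with absolute convergence for $0<\re z<z_0$.

\section{High-snr Regime}\label{sec:high}
\subsection{The Necessary and Sufficient Condition}
\begin{thm}\label{thm:main}
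For an arbitrary fading law in \eqref{eq:channel}, the following statements are equivalent.
\begin{enumerate}
\item $\amm$ has a complete expansion for every finite input.
\item $\overline I$ has a complete expansion for every finite input.
\item At least one of $\amm$ and $\overline I$ has a complete expansion for some binary input, or for QPSK.
\item $L$ has a complete expansion.
\item $G(z)$ is finite for some real $z>0$ and continues meromorphically to $\re z>0$. In every strip it has finitely many poles and is $O(e^{\epsilon|\im z|})$ for every $\epsilon>0$.
\end{enumerate}
If they hold and $c_{an}$ are the coefficients of $L$ in \eqref{eq:class}, then for every finite input, as $snr\to\infty$,
\begin{align}
\amm(snr)&\sim\sum_a\sum_n c_{an}\Big(-\frac{d}{dz}\Big)^n\bigg\{\frac{M[mmse;1+z]}{\Gamma(z)\,snr^{1+z}}\bigg\}\bigg|_{z=a},\label{eq:expmmse}\\
\overline I(snr)&\sim H(x)-\sum_a\sum_n c_{an}\Big(-\frac{d}{dz}\Big)^n\bigg\{\frac{M[mmse;1+z]}{\Gamma(1+z)\,snr^{z}}\bigg\}\bigg|_{z=a}.\label{eq:expI}
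\end{align}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

Statement 4) involves only large real values of $s$. Statement 5) shows what the Mellin hypothesis of~\cite{RR} has to be replaced by: the transform need not decay, and may grow at any subexponential rate. Smoothness of the canonical MMSE would absorb only polynomial growth. The proof therefore needs the analyticity established in Theorem~\ref{thm:sector}.

\begin{cor}\label{cor:old}
The statements of Theorem~\ref{thm:main} hold whenever $\Pr\{g\le1/s\}$ has a complete expansion. In particular, suppose that $g$ has a density $f(t)/t$ near zero, with $f(t)\sim\sum_{a,n}p_{an}t^{a}(\log t)^n$ as $t\to0^+$ and $\re a>0$. Then, with no further hypothesis,
\begin{equation}
\amm(snr)\sim\sum_a\sum_n p_{an}\Big(\frac{d}{dz}\Big)^n\Big\{snr^{-1-z}M[mmse;1+z]\Big\}\Big|_{z=a}.\label{eq:old}
\end{equation}
Moreover, the class of power gains that satisfy the theorem is closed under independent sums, independent products, positive powers and finite mixtures.
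\end{cor}
\begin{IEEEproof}
Integrate the expansion term by term in $L(s)=\int_0^\infty e^{-t}\Pr\{g\le t/s\}\,dt$ to obtain 4). In the density case, $G$ has principal part $\sum_n(-1)^nn!\,p_{an}(a-z)^{-n-1}$ at $a$, and \eqref{eq:residues} gives \eqref{eq:old}. Closure under sums and mixtures follows from 4), and closure under products and powers follows from 5).
\end{IEEEproof}

By the Leibniz rule, \eqref{eq:old} is the expansion of~\cite[Theorem III.1]{RR}. The theorem reaches well beyond this case, as the first two of the following examples show. In them, $R$ is arbitrary.
\begin{itemize}
\item Let $\Pr\{g=1/k\}=k^{-1-\mu}/\zeta(1+\mu)$ for $k\ge1$, where $\mu>0$. There is no density. The function $G(z)=\zeta(1+\mu-z)/\zeta(1+\mu)$ has one pole and grows polynomially in strips, so
\[
\amm(snr)=\frac{M[mmse;1+\mu]}{\zeta(1+\mu)\,snr^{1+\mu}}+O(snr^{-R}).
\]
\item Let $g$ have the density $c\,(1+\sin((\log t)^3))$ on $(0,1)$, which has no limit at zero. Then $G(z)=c/(1-z)-c\int_0^\infty e^{(z-1)u}\sin(u^3)\,du$. Split the sine into two exponentials and move the paths to $\im u=\pm\epsilon$. This shows that the integral is entire and $O(e^{\epsilon|\im z|})$ in strips. Hence $\amm(snr)=c\,M[mmse;2]\,snr^{-2}+O(snr^{-R})$.
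\item Let $\Pr\{g=2^{-k}\}=2^{-k}$ for $k\ge1$. Then $G(z)=1/(2^{1-z}-1)$ has infinitely many poles on $\re z=1$, so no binary input has a complete expansion.
\end{itemize}

It is natural to ask whether any one constellation could serve as the test input in 3). The answer is negative.

\begin{thm}\label{thm:test}
There are a four-point input and a fading density for which $\amm$ and $\overline I$ have complete expansions, although the statements of Theorem~\ref{thm:main} fail.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:test}.
\end{IEEEproof}

\subsection{Exponentially Rare Deep Fades}
If the density vanishes exponentially at zero, then \eqref{eq:expmmse} is empty and \cite[Theorem III.1]{RR} gives $o(snr^{-R})$ for every $R$. The exact behavior is as follows. Let $d$ be the minimum distance of the input, and let $W$ be the sum of $\sqrt{p_ip_j}$ over the pairs $i<j$ at distance $d$.

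\begin{thm}\label{thm:flat}
Suppose that $g$ has a density $f(t)/t$ near zero, with
\[
f(t)=(c+o(1))\,t^a\big(\log(1/t)\big)^n\exp(-qt^{-\mu}),\qquad t\to0^+,
\]
where $c,q,\mu>0$, $a\in\mathbb{R}$ and $n\ge0$. Put $t_*:=\big(4q\mu/(d^2snr)\big)^{1/(1+\mu)}$. Then, as $snr\to\infty$,
\[
\amm(snr)=(1+o(1))\,\pi W\sqrt{\frac{2}{1+\mu}}\;\frac{f(t_*)}{snr}\,e^{-d^2snr\,t_*/4},\qquad
H(x)-\overline I(snr)=(1+o(1))\,\frac{4\,\amm(snr)}{d^2t_*}.
\]
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:flat}.
\end{IEEEproof}

\section{Generalizations}\label{sec:gen}
With one transmit antenna and several receive antennas, Section~\ref{sec:high} applies unchanged with $g=\|\boldsymbol h\|^2$, whatever the joint law of the branches. Now consider
\begin{equation}
\boldsymbol Y=\sqrt{snr}\,\bH\bX+\boldsymbol N,\label{eq:mimo}
\end{equation}
where $\bH$ is a random matrix known to the receiver, $\bX$ takes finitely many vector or matrix values $\bX_i$, and $\boldsymbol N$ has independent $\mathcal{CN}(0,1)$ entries. The average MMSE refers to the estimation of $\bH\bX$, so it is again the derivative of $\overline I$.

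A binary input sees a scalar channel with gain $\tr(\bH\bQ\bH^\dagger)$, where $\bQ=(\bX_1-\bX_2)(\bX_1-\bX_2)^\dagger$. The direct analogue of Theorem~\ref{thm:main} would thus say that expansions for all binary inputs imply expansions for all finite inputs. This is false.

\begin{thm}\label{thm:mimono}
There are a law for a $2\times2$ diagonal matrix $\bH$ and a four-point input with the following properties. The function $E\{\exp(-s\tr(\bH\bQ\bH^\dagger))\}$ has a complete expansion for every $\bQ\succeq0$, but neither $\overline I$ nor $\amm$ has one for that input.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:mimono}.
\end{IEEEproof}

The expansion does survive under an assumption that many physical models satisfy. Call $\bH$ \emph{polynomial} if its entries are polynomials in real variables $\xi_1,\dots,\xi_{n_1}$ and in the sines and cosines of angles $\vartheta_1,\dots,\vartheta_{n_2}$, whose joint density is
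\begin{equation}
\varsigma(\xi,\vartheta)\prod_{j\in J}\xi_j^{\alpha_j}1\{\xi_j>0\}.\label{eq:poly}
\end{equation}
Here $J\subset\{1,\dots,n_1\}$, $\alpha_j\ge0$, and $\varsigma$ is smooth and periodic in $\vartheta$, with all derivatives rapidly decreasing in $\xi$. The class contains matrices with independent Nakagami entries and uniform phases, as well as Gaussian matrices. It is closed under independent sums and products, so it includes keyhole, double-scattering and cascaded channels.

\begin{thm}\label{thm:mimo}
If $\bH$ is polynomial, then $\overline I$ and $\amm$ have complete expansions for every finite input to \eqref{eq:mimo}. The exponents are real, and they are rational if the $\alpha_j$ are. The powers of $\log snr$ are smaller than $n_1+n_2$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:mimo}.
\end{IEEEproof}

The proof combines Theorem~\ref{thm:formula} with Atiyah's method of continuing Mellin transforms by resolution of singularities~\cite{At}. Resolution of singularities was applied to noncoherent channels in~\cite{Mor}. Logarithmic factors also appear in Tian's outage asymptotics for products of Gaussian matrices~\cite{Tian}.

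\section{Some MMSE Mellin Transform Results}\label{sec:mellin}
The results of this section do not involve fading, and their proofs use nothing from Sections~\ref{sec:high} and~\ref{sec:gen}.

\subsection{An Exact Formula}
Let $v_1,\dots,v_m\in\mathbb{C}^N$, not necessarily distinct, be sent with probabilities $p_i$ in standard complex Gaussian noise, and put $u_{ij}:=\|v_i-v_j\|^2$. For a set $A$ of $k\ge2$ indices and real numbers $(\tau_i)_{i\in A}$ with zero sum, put $w_i:=1/k+\ii\tau_i$ and
\[
\kappa_A(\tau):=\frac1{(2\pi)^{k-1}}\prod_{i\in A}\frac{p_i^{w_i}\Gamma(1-w_i)}{w_i},\qquad
q_A(\tau,u):=\sum_{i<j\text{ in }A}w_iw_ju_{ij},\qquad
K_A(u):=\int\kappa_A(\tau)e^{-q_A(\tau,u)}d\tau.
\]
The integral is taken over any $k-1$ of the $\tau_i$. Write $|\tau|:=\sum|\tau_i|$ and $r_A:=\sum_{i<j\text{ in }A}u_{ij}$.

\begin{thm}\label{thm:formula}
The conditional entropy of the transmitted index given the output is $\sum_{|A|\ge2}(-1)^{|A|}K_A(u)$. Moreover,
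\begin{equation}
|\kappa_A(\tau)|\le Ce^{-|\tau|},\qquad \re q_A\ge r_A/k^2,\qquad|\im q_A|\le|\tau|\,r_A.\label{eq:bounds}
\end{equation}
In particular, for a finite input and $u_{ij}=|x_i-x_j|^2$,
\begin{equation}
\Eq(t)=\sum_{|A|\ge2}(-1)^{|A|}K_A(tu),\qquad
M[mmse;1+z]=\Gamma(1+z)\sum_{|A|\ge2}(-1)^{|A|}\int\kappa_A(\tau)\,q_A(\tau,u)^{-z}d\tau,\quad\re z>0.\label{eq:formula}
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:formula}.
\end{IEEEproof}

In~\cite{RR} this transform was computed analytically for BPSK and QPSK, and numerically for four other inputs. Our derivation starts from an integral representation of the logarithm, a device developed for information theory by Merhav and Sason~\cite{MS}.

\subsection{Binary Inputs}
\begin{cor}\label{cor:binary}
For two points at distance $d$ with probabilities $p$ and $1-p$, put $\ell:=\log(p/(1-p))$. Then
\begin{equation}
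\Eq(t)=2\sqrt{p(1-p)}\int_0^\infty\frac{\cos(\ell v/2)\,e^{-td^2(1+v^2)/4}}{(1+v^2)\cosh(\pi v/2)}\,dv.\label{eq:binary}
\end{equation}
Furthermore $M[\Eq;z]=\Gamma(z)(4/d^2)^zZ_p(z)$, where $Z_p$ is entire and
\begin{equation}
Z_p(z)=\sqrt{\frac{\pi p(1-p)}{1+z}}+O(|z|^{-1}),\qquad|z|\to\infty,\quad\re z\ge0.\label{eq:Z}
\end{equation}
\end{cor}
\begin{IEEEproof}
Use $\Gamma(\frac12+\ii\tau)\Gamma(\frac12-\ii\tau)=\pi/\cosh\pi\tau$ and $v=2\tau$ in \eqref{eq:formula} to get \eqref{eq:binary}. With $u=\log(1+v^2)$,
\[
Z_p(z)=\sqrt{p(1-p)}\int_0^\infty e^{-zu}u^{-1/2}b(u)\,du,\qquad b(u):=\frac{\sqrt u\,\cos(\ell v/2)}{v\cosh(\pi v/2)}.
\]
The function $b$ is smooth on $[0,\infty)$, $b(0)=1$, and $b,b'$ decay faster than every exponential. Hence $u^{-1/2}(b(u)-e^{-u})$ vanishes at both ends and has an integrable derivative. Its Laplace transform is therefore $O(|z|^{-1})$, which gives \eqref{eq:Z}.
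\end{IEEEproof}

\subsection{Decay Along Vertical Lines}
\begin{thm}\label{thm:sector}
For every finite input there is $\theta>0$ such that $\Eq$ extends holomorphically to the sector $|\arg t|<\theta$, with $|\Eq(t)|\le C(1+|t|)$. Consequently, $M[mmse;1+z]=O(e^{-\beta|\im z|})$ in every strip, for every $\beta<\theta$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:sector}.
\end{IEEEproof}

Real analyticity at each positive SNR is known~\cite{GWSV}. What matters here is that the radius of analyticity is proportional to $t$, with a uniform bound. The vertex of the sector cannot be included, since the MMSE of a finite real input is not analytic at zero~\cite{Zh}.

\section{Conclusions}\label{sec:concl}
With one transmit antenna, complete high-SNR expansions exist for all finite inputs exactly when the Laplace transform of the power gain has one, and BPSK alone decides the matter. The two most natural strengthenings of this statement, to an arbitrary test input and to several transmit antennas, are both false. We have not determined whether a given larger constellation, such as 16-QAM, is a valid test input. For several transmit antennas, Theorem~\ref{thm:mimo} is only a sufficient condition. Inputs with infinite support are not treated.

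\appendices
\section{Proof of Theorem \ref{thm:main}}\label{app:main}
We use the classical inversion rule~\cite[Theorem 4]{FGD}. Let $u$ be continuous, and let $M[u;z]$ converge absolutely for $0<\re z<z_0$. Suppose that it continues meromorphically to $\re z>0$, and that in every strip it has finitely many poles and is $O(|\im z|^{-2})$. Then $u$ has the complete expansion
\begin{equation}
u(s)\sim-\sum_{\re z>0}\res\{s^{-z}M[u;z]\}.\label{eq:inversion}
\end{equation}
The next lemma goes in the other direction. It is a standard application of the Phragm\'en--Lindel\"of principle, and we include the proof.

\begin{lem}\label{lem:PL}
Let $u$ be holomorphic for $|\arg s|<\theta\le\pi/2$, with $|u(s)|\le C(1+|s|)^B$ and $B\ge0$. Suppose that on the real axis $u(s)\to0$ and \eqref{eq:class} holds. Then $M[u;z]$ converges for small $\re z>0$ and continues meromorphically to $\re z>0$. Its poles are the exponents $a$, with principal parts $\sum_nc_{an}n!\,(a-z)^{-n-1}$. It is $O(e^{-\beta|\im z|})$ in every strip, for every $\beta<\theta$.
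\end{lem}
\begin{IEEEproof}
By \eqref{eq:lead}, all exponents have positive real part. Let $0<\beta<\theta'<\theta$, and let $u_R$ be $u$ minus the terms with $\re a\le R$. On the half-strip $\zeta=\sigma+\ii\phi$, $\sigma\ge0$, $0\le\phi\le\theta'$, consider
\[
u_R(e^\zeta)\exp\Big(R\zeta+\ii\,\frac{R+B}{2\theta'}\,\zeta^2\Big).
\]
The second factor has modulus $\exp(R\sigma-(R+B)\sigma\phi/\theta')$. The product is therefore bounded on all three sides, and it grows at most exponentially in $\sigma$. By the Phragm\'en--Lindel\"of principle it is bounded. The same argument applies for $\phi\le0$, so
\[
|u_R(s)|\le C|s|^{-R+(R+B)\beta/\theta'},\qquad|s|\ge1,\quad|\arg s|\le\beta.
\]
The exponent tends to $-\infty$ as $R\to\infty$. Hence the whole expansion holds uniformly for $|\arg s|\le\beta$.

For small $\re z>0$ and $|\phi|\le\beta$, we may now rotate the path:
\[
M[u;z]=e^{\ii\phi z}\int_0^\infty r^{z-1}u(re^{\ii\phi})\,dr.
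\]
Split the integral at $r=1$, subtract enough terms of the expansion on $[1,\infty)$, and use $\int_1^\infty r^{z-a-1}(\log r)^ndr=n!\,(a-z)^{-n-1}$. This continues the integral to any strip and shows that it is bounded there for large $|\im z|$. The choice $\phi=0$ gives the principal parts, and $\phi=\pm\beta$ gives the decay.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Since $\amm$ is nonincreasing, $s\,\amm(s)\le2(\aEq(s/2)-\aEq(s))\to0$. By \eqref{eq:lead}, a complete expansion of $\amm$ thus has exponents with $\re a>1$, and it can be integrated to one of $\aEq$. This proves 1)$\Rightarrow$2). The implication 2)$\Rightarrow$3) is trivial.

3)$\Rightarrow$4). For QPSK, $\Eq(t)$ is twice the BPSK equivocation at $t/2$. By this and the previous paragraph, we may assume that $\aEq$ has a complete expansion for a binary input. Averaging \eqref{eq:binary} over $g$ shows that $\aEq$ is holomorphic and bounded for $\re s>0$. By Lemma~\ref{lem:PL}, $M[\aEq;z]$ converges for small $\re z>0$, has finitely many poles in every strip, and decays exponentially there. By \eqref{eq:factor}, $G(z)$ is finite for small $z>0$, and
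\[
M[L;z]=(d^2/4)^z\,M[\aEq;z]/Z_p(z).
\]
By \eqref{eq:Z}, $Z_p$ has finitely many zeros in $\re z\ge0$, and $1/Z_p(z)=O(|z|^{1/2})$. So \eqref{eq:inversion} applies to $L$.

4)$\Rightarrow$5). The function $L$ is holomorphic and bounded for $\re s>0$, and it tends to zero on the real axis. By Lemma~\ref{lem:PL}, $M[L;z]=O(e^{-\beta|\im z|})$ in every strip for every $\beta<\pi/2$. Now divide by $\Gamma(z)$ in \eqref{eq:factor} and use Stirling's formula.

5)$\Rightarrow$1). The Mellin transform of $s\,\amm(s)$ is $M[mmse;1+z]G(z)$. The first factor is holomorphic for $\re z>0$. By Theorem~\ref{thm:sector}, it is $O(e^{-\beta|\im z|})$ in strips for some $\beta>0$. Taking $\epsilon=\beta/2$ in 5), we can apply \eqref{eq:inversion}, which gives
\begin{equation}
\amm(s)\sim-\sum_{\re z>0}\res\{s^{-1-z}M[mmse;1+z]\,G(z)\}.\label{eq:residues}
\end{equation}

The five statements are thus equivalent. Substituting $G(z)=M[L;z]/\Gamma(z)$ and the principal parts from Lemma~\ref{lem:PL} into \eqref{eq:residues} gives \eqref{eq:expmmse}. Integration gives \eqref{eq:expI}.
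\end{IEEEproof}

\section{Proof of Theorem \ref{thm:test}}\label{app:test}
Let $x=x'+\ii\sqrt{5/3}\,x''$, where $x',x''\in\{\pm1\}$ are independent, $\Pr\{x'=1\}=1/10$ and $\Pr\{x''=1\}=1/2$. The real and imaginary parts pass through independent channels, so Corollary~\ref{cor:binary} gives
\[
M[\Eq;z]=\Gamma(z)Z_{1/2}(z)\Big(\frac{Z_{1/10}(z)}{Z_{1/2}(z)}+\Big(\frac35\Big)^z\Big).
\]
By \eqref{eq:Z}, the ratio tends to $3/5$ as $\im z\to\infty$ in strips. The periodic function $3/5+(3/5)^z$ has infinitely many zeros on $\re z=1$. By Rouch\'e's theorem, $M[\Eq;z]$ therefore has distinct zeros $z_1,z_2,\dots$ with $1/2<\re z_k<3/2$ and $0<\im z_k\to\infty$. Give $g$ the density
\[
c_0\Big(t^{-1/2}+\sum_{k\ge1}2^{-k}\re t^{z_k-1}\Big),\qquad0<t<1,
\]
which is nonnegative, with $c_0$ chosen to normalize it.

We have $\int_0^\infty t^{z_k}mmse(st)\,dt=0$. By \eqref{eq:bounds} and \eqref{eq:formula}, $mmse$ decays exponentially, so the part $t>1$ of this integral is $O(e^{-cs})$ uniformly in $k$. Hence
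\[
\amm(s)=c_0M[mmse;3/2]\,s^{-3/2}+O(e^{-cs}),
\]
and both expansions exist. On the other hand,
\[
G(z)=\frac{c_0}{1/2-z}+c_0\sum_{k\ge1}2^{-k-1}\Big(\frac1{z_k-z}+\frac1{\overline{z_k}-z}\Big)
\]
has infinitely many poles in a strip. So statement 5) fails.\hfill\IEEEQEDclosed

\section{Proof of Theorem \ref{thm:flat}}\label{app:flat}
Put $\lambda:=d^2/4$. By \eqref{eq:bounds}, the sets with $|A|\ge3$ contribute $O(e^{-td^2/3})$ to $\Eq$ and to its derivative. Pairs at distances larger than $d$ are also negligible. For a pair at distance $d$, we have $q_A=d^2(1/4+\tau^2)$, and Laplace's method at $\tau=0$ gives
\[
mmse(t)=(1+o(1))\,W\sqrt{\pi\lambda/t}\;e^{-\lambda t},\qquad\Eq(t)=(1+o(1))\,mmse(t)/\lambda.
\]
For real constellations these are the asymptotics of~\cite{ABAK}. Both functions are at most $Ct^{-1/2}e^{-\lambda t}$ for all $t>0$.

Gains above a fixed small $t_1$ contribute $O(e^{-cs})$ to $\amm$ and $\aEq$. This is negligible because $st_*=o(s)$. In $\int_0^{t_1}f(t)\,mmse(st)\,dt$, substitute $t=t_*v$. The exponent becomes $-\lambda st_*(v+v^{-\mu}/\mu)$, with $st_*\to\infty$. The function $v+v^{-\mu}/\mu$ has a unique minimum at $v=1$, with second derivative $1+\mu$. The remaining factors, divided by their values at $v=1$, tend locally uniformly to $v^{a-1/2}$ and are at most $Cv^{a-1/2}(1+|\log v|)^n$. Laplace's method gives
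\[
\amm(s)=(1+o(1))\,f(t_*)\,W\sqrt{\frac{\pi\lambda}{st_*}}\,e^{-\lambda st_*}\;t_*\sqrt{\frac{2\pi}{(1+\mu)\lambda st_*}},
\]
which is the first claim. For $\aEq$, the integrand has the extra factor $(1+o(1))/(\lambda t)$.\hfill\IEEEQEDclosed

\section{Proof of Theorem \ref{thm:mimono}}\label{app:mimono}
Take $\bH=\mathrm{diag}(\sqrt{g_1},\sqrt{g_2})$ and the input $(x',x'')\in\{\pm1\}^2$, with equiprobable components that agree with probability $3/4$. Let $\Eq(a,b)$ be its equivocation when the outputs $y',y''$ have SNRs $a$ and $b$. Let $\alpha$ be the signed measure with density $1$ on $[1,2]$ and $-1$ on $[2,3]$, and put $\varphi(b):=\int\Eq(a,b)\,d\alpha(a)$.

\subsection{The function $\varphi$ is not analytic at zero}
We have $\Eq(a,b)=H(x'|x'',y')+H(x''|y',y'')$, and the first term does not depend on $b$. Given $y'$, the symbol $x''$ is binary with log-odds $\ell\in[-\log3,\log3]$, and the law of $\ell$ is symmetric. By \eqref{eq:binary},
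\[
-\varphi'(b)=\int_0^\infty\widehat\nu(v)\sech(\pi v/2)\,e^{-b(1+v^2)}dv,\qquad\widehat\nu(v):=\int\cos(\ell v/2)\,d\nu(\ell),
\]
for an even signed measure $\nu$ on $[-\log3,\log3]$. The MMSE of $x''$ given $y'$ is $3/4$ plus one quarter of the BPSK MMSE at $a$, so it is strictly decreasing in $a$. Hence $\varphi'(0)\ne0$ and $\nu\ne0$. Also $|\varphi'|\le2$.

Suppose that $\varphi$ extends analytically to a neighborhood of $0$. The derivatives of $e^b\varphi'(b)$ at $0$ then give
\[
\Big|\int_0^\infty v^{2k}\,\widehat\nu(v)\sech(\pi v/2)\,dv\Big|\le C^{k+1}k!.
\]
Consequently, the Taylor series at $\omega=0$ of
\[
U(\omega):=\int_0^\infty\cos(\omega v/2)\,\widehat\nu(v)\sech(\pi v/2)\,dv=\int\sech\Big(\frac{\omega-\ell}2\Big)d\nu(\ell)
\]
defines an entire function. The last expression is holomorphic outside the segments $[-\log3,\log3]+(2j+1)\pi\ii$, $j\in\mathbb{Z}$, and their complement is connected. So the entire function has period $4\pi\ii$ and tends to zero as $|\re\omega|\to\infty$. By Liouville's theorem $U=0$. Then $\nu=0$, a contradiction.

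\subsection{Construction of the fading law}
By Bernstein's theorem~\cite[Theorem 8.3]{Tre}, a function whose uniform distance from the polynomials of degree less than $n$ is $O(2^{-n})$ on an interval is analytic near that interval. We can therefore choose $n_1\ge2$ and $n_{k+1}\ge(k+1)n_k$ such that, on $[0,1/k]$, the distance from $\varphi$ to the polynomials of degree less than $n_k$ exceeds $r_k:=2^{-n_k}$.

By the Hahn--Banach theorem, some signed measure of norm one on $[0,1/k]$ annihilates these polynomials and gives $\varphi$ an integral larger than $r_k$. Let $\beta_k$ be its convolution with the uniform law on $[0,r_k^2]$. Then $\beta_k$ is supported in $[0,2/k]$, has norm at most one, and annihilates the same polynomials. Its density is at most $r_k^{-2}$ in modulus, and $\int\varphi\,d\beta_k\ge r_k/2$.

Let $\sigma_k$ be $r_k^5$ times the image of $\alpha\otimes\beta_k$ under $(a,b)\mapsto(r_ka,r_kb)$. It is supported in the unit square, has total mass zero, and has density at most $r_k$ in modulus. Let $\Pi_0$ be the uniform law of $(g_1,g_2)$ on the unit square. Then $\Pi_1:=\Pi_0+\sum_k\sigma_k$ is also a probability law.

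\subsection{Both laws pass the binary test}
Here $\tr(\bH\bQ\bH^\dagger)=q_1g_1+q_2g_2$ with $q_1,q_2\ge0$. Under $\Pi_0$ the Laplace transform is a product of factors $(1-e^{-sq_j})/(sq_j)$, read as $1$ when $q_j=0$, so it has a complete expansion. If $q_1=0$, the measures $\sigma_k$ contribute nothing. If $q_1>0$, Taylor's formula in $b$ gives, for every $R$,
\[
\Big|\int e^{-s(q_1g_1+q_2g_2)}d\sigma_k\Big|\le2e^{-sr_kq_1}\frac{(2sr_kq_2/k)^{n_k}}{n_k!}\le2e^{-sr_kq_1/2}\Big(\frac{4q_2}{kq_1}\Big)^{n_k}\le\frac{C_R}{s^R}\Big(\frac{2^{R+2}q_2}{kq_1}\Big)^{n_k}.
\]
The sum over $k$ is $O(s^{-R})$. So the two laws have the same expansion.

\subsection{One of the laws has no expansion for the four-point input}
The difference between the two average equivocations is $D=\sum_kD_k$, where $D_k(s):=\int\Eq(sg_1,sg_2)\,d\sigma_k$. We have
\[
0\le\Eq(a,b)-H(x''|x',y'')=H(x'|y',y'')\le e^{-a}
\]
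by \eqref{eq:binary}. The subtracted term does not depend on $a$, and $\alpha$ has total mass zero. Hence $|D_k(s)|\le Cr_k^5e^{-sr_k}$.

At $s=1/r_k$ we have $D_k\ge r_k^6/2$, while the other terms add up to $O(r_k^{10})$. So $D$ does not have the empty expansion. For $r_k^{-2}\le s\le r_k^{-3}$ we have $|D(s)|\le C(e^{-\sqrt s}+s^{-k})$. The logarithmic lengths of these intervals tend to infinity, so \eqref{eq:lead} rules out every nonempty expansion. Thus $\aEq$ has no complete expansion under at least one of $\Pi_0$ and $\Pi_1$. By the first paragraph of the proof of Theorem~\ref{thm:main}, neither has $\amm$.\hfill\IEEEQEDclosed

\section{Proof of Theorem \ref{thm:mimo}}\label{app:mimo}
Put $u_{ij}:=\|\bH(\bX_i-\bX_j)\|^2$, with the Frobenius norm. By Theorem~\ref{thm:formula}, it suffices to expand $\overline K(s):=E\{K_A(su)\}$ and its derivative for each set $A$. If $r:=r_A$ vanishes identically, then $\overline K$ is constant. Otherwise $r>0$ almost surely, and
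\begin{equation}
M[\overline K;z]=E\Big\{r^{-z}\int_0^\infty t^{z-1}K_A(tu/r)\,dt\Big\}\label{eq:MK}
\end{equation}
whenever $\re z>0$ and $E\{r^{-\re z}\}<\infty$.

Substitute $\xi_j=\tan\omega_j$ with $\omega_j\in\mathbb{R}/\pi\mathbb{Z}$, and put $\chi:=\prod_j\cos^2\omega_j$. The parameters now range over a torus of dimension $n:=n_1+n_2$, and $d\xi=d\omega/\chi$. The function $\varsigma$ is smooth on this torus and vanishes to infinite order where $\chi=0$. For a large integer $B$, every $\chi^Bu_{ij}$ is real analytic. Let
\[
F:=\chi\cdot(\chi^Br)\cdot\prod_j\sin\omega_j\cos\omega_j.
\]
We use Hironaka's theorem in the form of~\cite[Theorem 2.3]{Wat}. Near each zero of $F$, there is a proper analytic map from an analytic manifold which is an isomorphism away from the zeros of $F$. In suitable local coordinates $\eta\in\mathbb{R}^n$, both the pullback of $F$ and the Jacobian are monomials times nonvanishing analytic functions.

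By unique factorization, each factor of $F$ has the same form. In particular, the indicators in \eqref{eq:poly} are constant on each orthant of a chart. For $i,j\in A$, the analytic function $\chi^Bu_{ij}$ is bounded by $\chi^Br$, so it is divisible by the monomial of $\chi^Br$. Hence $u_{ij}/r$ is analytic in $\eta$. The bounds \eqref{eq:bounds} allow differentiation under the integral that defines $K_A$. They show that every derivative of $K_A(tu/r)$ with respect to $\eta$ and $\log t$ is at most $C(1+t)^Ce^{-t/k^2}$.

Integration by parts in $t$ now shows that the inner integral in \eqref{eq:MK}, and each of its $\eta$-derivatives, decays faster than every power of $|\im z|$ in strips. After partitions of unity, \eqref{eq:MK} is a finite sum of integrals
\[
\int_{(0,\infty)^n}\psi(z,\eta)\prod_{j=1}^n\eta_j^{b_j-c_jz}\,d\eta.
\]
Here $c_j$ is an integer and $b_j$ is an integer combination of $1$ and the $\alpha_i$. The function $\psi$ is holomorphic for $\re z>0$, is smooth with compact support in $\eta$, and has the same rapid decay together with its $\eta$-derivatives.

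If $\eta_j$ divides $\chi$, then $\psi$ vanishes to infinite order on $\eta_j=0$, and the power of $\eta_j$ can be absorbed into $\psi$. For the other indices, $b_j\ge0$ and $c_j\ge0$. The same decomposition therefore shows that $E\{r^{-z}\}<\infty$ for small $z>0$.

Finally, integrate by parts $N$ times in each remaining variable with $c_j>0$. This raises its exponent by $N$ and produces the factor $(-1)^N\prod_{l=1}^N(b_j+l-c_jz)^{-1}$. As $N$ is arbitrary, \eqref{eq:MK} continues meromorphically to $\re z>0$ and decays faster than every power in strips. Its poles lie among the numbers $(b_j+l)/c_j$ and have order at most $n$. Apply \eqref{eq:inversion} to $\overline K(s)$ and to $-s\overline K'(s)$, whose Mellin transform is $zM[\overline K;z]$.\hfill\IEEEQEDclosed

\section{Proof of Theorem \ref{thm:formula}}\label{app:formula}
Let $a_i(y):=p_i\pi^{-N}e^{-\|y-v_i\|^2}$ and $S:=\sum_ia_i$. The conditional entropy is $\int(S\log S-\sum_ia_i\log a_i)\,dy$. For $a>0$,
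\[
\int_\epsilon^\infty(1-e^{-\lambda a})\lambda^{-2}d\lambda=-a\log a+a\,c(\epsilon)+o(1),\qquad\epsilon\to0^+,
\]
where $c(\epsilon)$ does not depend on $a$. With $b_i:=1-e^{-\lambda a_i}$, it follows that
\[
S\log S-\sum_ia_i\log a_i=\int_0^\infty\Big(\sum_ib_i-1+\prod_i(1-b_i)\Big)\frac{d\lambda}{\lambda^2}=\sum_{|A|\ge2}(-1)^{|A|}\int_0^\infty\prod_{i\in A}b_i\,\frac{d\lambda}{\lambda^2}.
\]
Fix $A$ with $|A|=k$. As a function of $\log\lambda$, the quantity $\lambda^{-1/k}b_i$ has the Fourier transform
\[
\int_0^\infty\lambda^{-w_i-1}(1-e^{-\lambda a_i})\,d\lambda=\frac{a_i^{w_i}\Gamma(1-w_i)}{w_i},\qquad w_i=1/k+\ii\tau_i.
\]
The integral of a product is $(2\pi)^{1-k}$ times the convolution of the transforms at zero. Hence
\[
\int_0^\infty\prod_{i\in A}b_i\,\frac{d\lambda}{\lambda^2}=\int\kappa_A(\tau)\,\pi^{-N}\exp\Big(-\sum_{i\in A}w_i\|y-v_i\|^2\Big)d\tau.
\]
Stirling's formula gives the bound on $\kappa_A$ in \eqref{eq:bounds}, so we may integrate over $y$ first. Since $\sum w_i=1$, this Gaussian integral equals
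\[
\exp\Big(\sum_{i,j}w_iw_j\re(v_i^\dagger v_j)-\sum_iw_i\|v_i\|^2\Big)=e^{-q_A(\tau,u)}.
\]
This proves the formula for the conditional entropy. Since $\sum\tau_i=0$,
\[
\re q_A=\frac{r_A}{k^2}+\Big\|\sum_{i\in A}\tau_iv_i\Big\|^2,\qquad\im q_A=\frac1k\sum_{i<j\text{ in }A}(\tau_i+\tau_j)u_{ij}.
\]
This gives the remaining bounds. Taking $v_i=\sqrt t\,x_i$ and applying Fubini's theorem gives \eqref{eq:formula}.\hfill\IEEEQEDclosed

\section{Proof of Theorem \ref{thm:sector}}\label{app:sector}
By \eqref{eq:bounds}, $\re(tq_A)\ge-C|\im t|\,|\tau|$ for $\re t>0$. So \eqref{eq:formula} defines a bounded holomorphic function on a half-strip $\re t>0$, $|\im t|<\delta_0$. It suffices to find $\theta_0,T>0$ such that, for every $t_0\ge T$, the function $\Eq$ extends to the disc $|t-t_0|<\theta_0t_0$ with the bound $Ct_0$. Indeed, the discs and the half-strip are convex and symmetric about the real axis, so the extensions agree on overlaps, and their union contains a sector.

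The obstacle is that, for complex $t$, the output density can vanish near the boundaries between decision regions. We avoid this by a change of variables that freezes the likelihood ratios of nearly tied points.

\subsection{A vector field}
Identify $\mathbb{C}$ with $\mathbb{R}^2$. Put $D_i(\xi):=|\xi-x_i|^2$ and $\Delta_{ji}:=D_j-D_i$, which is an affine function. For a nonempty index set $J$, let $\Delta_J:=\max_{i,j\in J}|\Delta_{ji}|$, and let $F_J$ be the affine subspace on which $\Delta_J=0$. By linear algebra, either $F_J$ is empty and $\inf\Delta_J>0$, or $\mathrm{dist}(\xi,F_J)\le C\Delta_J(\xi)$. Choose $\delta>0$ such that $2\delta$ is smaller than all these positive infima and than all $|x_i-x_j|^2$, $i\ne j$.

Let $\rho:\mathbb{R}\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\delta]$ and equal to $0$ on $[2\delta,\infty)$. Put
\[
\rho_j:=\prod_i\rho(\Delta_{ji}),\qquad\chi_J:=\prod_{j\in J}\rho_j\prod_{j\notin J}(1-\rho_j).
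\]
The $\chi_J$ sum to one and have bounded gradients. Call $j$ \emph{close} at $\xi$ if $D_j(\xi)\le\min_iD_i(\xi)+\delta$. If $\chi_J(\xi)\ne0$, then $J$ contains every close index and $\Delta_J(\xi)<2\delta$. So $F_J$ is nonempty and lies within distance $C$ of $\xi$. With $P_J$ the orthogonal projection onto $F_J$, define
\[
P(\xi):=\sum_J\chi_J(\xi)P_J(\xi),\qquad V(\xi):=\xi-P(\xi).
\]
The field $V$ is smooth and bounded, with bounded derivative, and
\begin{equation}
\Delta_{ji}(P(\xi))=0\quad\text{whenever $i$ and $j$ are close at $\xi$.}\label{eq:tie}
\end{equation}
At $\xi=x_i$ only $J=\{i\}$ contributes, so $V(x_i)=0$. Hence $|V(\xi)|\le C|\xi-x_i|$ for every $i$.

\subsection{The continuation}
For real $t>0$, dividing the output by $\sqrt t$ gives
\begin{equation}
\Eq(t)=\frac t\pi\sum_ip_i\int_{\mathbb{R}^2}e^{-tD_i(y)}\log\Big(\sum_j\frac{p_j}{p_i}e^{-t\Delta_{ji}(y)}\Big)dy.\label{eq:int}
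\end{equation}
Let $|t-t_0|<\theta_0t_0$ and $\lambda:=t_0/t-1$. If $\theta_0$ is small and $t$ is real, then $y=\xi+\lambda V(\xi)$ is a diffeomorphism of $\mathbb{R}^2$, with positive Jacobian $\det(\boldsymbol I+\lambda V'(\xi))$. Make this substitution in \eqref{eq:int}. Since $\Delta_{ji}$ is affine,
\begin{align}
t\Delta_{ji}(y)&=t_0\Delta_{ji}(\xi)+(t-t_0)\Delta_{ji}(P(\xi)),\label{eq:sub1}\\
tD_i(y)&=t|\xi-x_i|^2+2(t_0-t)(\xi-x_i)\cdot V(\xi)+t\lambda^2|V(\xi)|^2.\label{eq:sub2}
\end{align}
We now fix $\xi$ and let $t$ be complex in these expressions. The Jacobian is holomorphic and bounded. For small $\theta_0$, the real part of \eqref{eq:sub2} is at least $t_0|\xi-x_i|^2/2$.

Let $l$ be an index that minimizes $D_l(\xi)$. The logarithm in \eqref{eq:int} equals
\[
\log S-\log p_i+t\Delta_{il}(y),\qquad S:=\sum_jp_je^{-t\Delta_{jl}(y)}.
\]
If $j$ is close at $\xi$, then by \eqref{eq:tie} and \eqref{eq:sub1} its term in $S$ is the positive number $p_je^{-t_0\Delta_{jl}(\xi)}$, which does not depend on $t$. If $j$ is not close, then $\Delta_{jl}(\xi)>\delta$ and
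\[
|\Delta_{jl}(P(\xi))|\le\Delta_{jl}(\xi)+C\le(1+C/\delta)\Delta_{jl}(\xi).
\]
For small $\theta_0$, this gives $\re(t\Delta_{jl}(y))\ge t_0\delta/2$. Thus $S$ lies within $e^{-t_0\delta/2}$ of the interval $[\min_jp_j,1]$. If $t_0\ge T$ with $T$ large, the principal value of $\log S$ is holomorphic in $t$ and bounded, uniformly in $\xi$ and $t_0$.

The $i$th integrand is therefore holomorphic in the disc and bounded by $Ct_0(1+|\xi|)e^{-t_0|\xi-x_i|^2/2}$. Its integral is holomorphic and bounded by a constant. With the prefactor $t/\pi$, this gives the required extension and the bound $Ct_0$.

Finally, $\Eq(t)=O(e^{-ct})$ on the real axis by Theorem~\ref{thm:formula}. Lemma~\ref{lem:PL}, applied with the empty expansion, gives the decay of $M[\Eq;z]$ and hence that of $M[mmse;1+z]=zM[\Eq;z]$.\hfill\IEEEQEDclosed

\begin{thebibliography}{99}
\bibitem{LTV} A.~Lozano, A.~M. Tulino, and S.~Verd\'u, ``Optimum power allocation for parallel Gaussian channels with arbitrary input distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~7, 2006.
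\bibitem{GSV} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, 2005.
\bibitem{RR} A.~G.~C.~P. Ramos and M.~R.~D. Rodrigues, ``Coherent fading channels driven by arbitrary inputs: Asymptotic characterization of the constrained capacity and related information- and estimation-theoretic quantities,'' arXiv:1210.4505, 2012.
\bibitem{OMG} C.~Ouyang, S.~Wu, C.~Jiang, Y.~Liu, J.~Cheng, and H.~Yang, ``Asymptotic average mutual information over finite input mixture gamma distributed channels,'' arXiv:2111.12822, 2021.
\bibitem{OKH} C.~Ouyang, A.~Bereyhi, S.~Asaad, R.~R. M\"uller, J.~Cheng, and H.~Yang, ``On the ergodic mutual information of keyhole MIMO channels with finite-alphabet inputs,'' arXiv:2112.04415, 2021.
\bibitem{Rod} M.~R.~D. Rodrigues, ``Multiple-antenna fading coherent channels with arbitrary inputs: Characterization and optimization of the reliable information transmission rate,'' arXiv:1210.6777, 2012.
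\bibitem{WG} Z.~Wang and G.~B. Giannakis, ``A simple and general parameterization quantifying performance in fading channels,'' \emph{IEEE Trans. Commun.}, vol.~51, no.~8, 2003.
\bibitem{DT} Y.~Dhungana and C.~Tellambura, ``Uniform approximations for wireless performance in fading channels,'' \emph{IEEE Trans. Commun.}, vol.~61, no.~11, 2013.
\bibitem{ZT} Y.~Zhang and C.~Tepedelenlio\u{g}lu, ``Applications of Tauberian theorem for high-SNR analysis of performance over fading channels,'' arXiv:1104.0906, 2011.
\bibitem{SA} M.~K. Simon and M.-S. Alouini, \emph{Digital Communication over Fading Channels}, 2nd~ed. Wiley, 2005.
\bibitem{At} M.~F. Atiyah, ``Resolution of singularities and division of distributions,'' \emph{Comm. Pure Appl. Math.}, vol.~23, 1970.
\bibitem{Mor} V.~I. Morgenshtern, E.~Riegler, W.~Yang, G.~Durisi, S.~Lin, B.~Sturmfels, and H.~B\"olcskei, ``Capacity pre-log of noncoherent SIMO channels via Hironaka's theorem,'' arXiv:1204.2775, 2012.
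\bibitem{Tian} J.~Tian, ``Small-ball asymptotics of Gaussian matrix products: Open Fermi shells and the Grassmannian,'' arXiv:2611.22414, 2026.
\bibitem{MS} N.~Merhav and I.~Sason, ``Some useful integral representations for information-theoretic analyses,'' arXiv:2005.05795, 2020.
\bibitem{GWSV} D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Estimation in Gaussian noise: Properties of the minimum mean-square error,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.
\bibitem{Zh} Y.~Zhang, ``Zero-SNR analyticity of the scalar MMSE is equivalent to Gaussianity,'' arXiv:2609.15048, 2026.
\bibitem{FGD} P.~Flajolet, X.~Gourdon, and P.~Dumas, ``Mellin transforms and asymptotics: Harmonic sums,'' \emph{Theoret. Comput. Sci.}, vol.~144, 1995.
\bibitem{ABAK} A.~Alvarado, F.~Br\"annstr\"om, E.~Agrell, and T.~Koch, ``High-SNR asymptotics of mutual information for discrete constellations with applications to BICM,'' arXiv:1212.6526.
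\bibitem{Tre} L.~N. Trefethen, \emph{Approximation Theory and Approximation Practice}. SIAM, 2013.
\bibitem{Wat} S.~Watanabe, \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press, 2009.
\end{thebibliography}
\end{document}
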